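\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bbP}{\mathbb{P}_h}
\newcommand{\bbJ}{\mathbb{J}_h}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\dnabla}{\overline{\nabla}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\newcommand{\assbox}[1]{\par\medskip\noindent
  \framebox{\begin{minipage}{0.96\linewidth}#1\end{minipage}}\par\medskip}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
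\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Diffusive limit on tessellations via summation by parts]
{Diffusive limit of random walks on tessellations via summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hraivoronska and Tse
that reversible random walks on tessellations converge, as gradient flows, to a
diffusion with a possibly space-dependent tensor. One summation by parts
identifies the limit flux and replaces the localization and integral
representation of $\Gamma$-limits. Nash's inequality yields compactness and
makes the chain rule elementary.
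\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

This paper concerns the diffusive limit of random walks that jump between
neighboring cells of a tessellation. For symmetric chains on lattices, such
limits are classically obtained from heat kernel estimates and Dirichlet forms
\cite{SZ,BK}. On a general mesh the forward equation of the walk is a two-point
finite-volume scheme, and convergence is usually proved when each face is
orthogonal to the segment joining the adjacent cell centers \cite{EGH,BG}. In
that setting, Disser and Liero \cite{DL} and Forkert, Maas and Portinale
\cite{FMP} passed to the limit in the gradient-flow formulation.

Hraivoronska and Tse \cite{HT} replaced orthogonality by the requirement that
the walk have no local drift, and showed that a non-trivial diffusion tensor
then appears in the limit. The later variational results known to us return to
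orthogonal meshes \cite{HST,CMN} or to periodic lattices \cite{HMS1,HMS2}, and
we are not aware of a second proof of their theorem. The proof in \cite{HT}
localizes the Fisher information, shows by cut-off arguments that its
$\Gamma$-limit is a measure, applies two integral representation theorems, and
finds the integrand from Dirichlet problems on small cubes. It also uses a
compactness theorem of Aubin--Lions type and subdifferential calculus in
Wasserstein space.

Our goal is to prove the theorem without any of these tools. Apart from textbook
measure theory and functional analysis, we use only the embedding theorem for
$BV$ functions. One assertion of \cite{HT}, strong convergence at the initial
time $t=0$, is false under the stated hypotheses (Example~\ref{ex_initial}). We
prove its correct form, together with all the other assertions.

\medskip

To describe the argument, let $\calT^h$ be a tessellation of a convex domain
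$\Omega$ with mesh size $h$, and let $\calT^h_K$ be the set of neighbors of a
cell $K$. The walk has generator
\[
  (Q_hv)(K)=\sum_{L\in\calT^h_K}\kappa^h(K,L)\,\bigl(v(L)-v(K)\bigr)
\]
and is reversible with respect to a probability measure $\pi^h$. The density
$u^h=\dd\rho^h/\dd\pi^h$ of its law therefore solves the linear equation
\begin{equation}\label{eq_fKh}\tag{fK$_h$}
  \partial_tu^h_t=Q_hu^h_t .
\end{equation}

\subsubsection*{Outline of strategy}
The proof has three steps.
\begin{enumerate}
\item \emph{Compactness.} The total variation of a piecewise constant function
is the sum of its jumps. This gives a Nash inequality uniformly in $h$, so at
positive times the problem takes place in $L^2$, where the Arzel\`a--Ascoli
theorem applies.
\item \emph{Identification of the flux.} If a symmetric matrix field $A^h$ is
divergence free, then $A^h\nabla v^h=\Div(v^hA^h)$. On the right one can pass to
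the limit with $A^h$ converging weakly and $v^h$ strongly. The absence of local
drift is the discrete form of $\Div A^h=0$, and the same computation works on
the tessellation.
\item \emph{Energy-dissipation balance.} We test the limit equation with
$\log(u+\varepsilon)$. The symmetry of $Q_h$ shows that no entropy is lost at
$t=0$, even if the initial data oscillate.
\end{enumerate}

The ingredients have well-known sources. \emph{Step 2} is a discrete instance of
the compensated compactness of Murat and Tartar \cite{Mu,Ta}. For differential
operators it is classical that divergence-free coefficients homogenize to their
weak limit (see \cite{JKO} for this theory), and Eymard and Gallou\"et \cite{EG}
adapted $H$-convergence to finite volumes. Deriving discrete Sobolev
inequalities from the $BV$ embedding is standard for finite volumes
\cite{EGH2,BCF}, and the smoothing argument is Nash's \cite{Na}. The
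reconstruction of fluxes is that of \cite{HT}, with a different coupling. Our
contribution is the observation that these devices suffice for the whole
theorem.

\subsubsection*{Outline of the paper}
Section~\ref{sec_main} contains the assumptions and the theorem, and
Section~\ref{sec_gf} recalls the notions of solution. The three steps are
carried out in Sections~\ref{sec_compact}, \ref{sec_flux} and~\ref{sec_result}.
Appendix~\ref{app}, which is not needed for the theorem, shows that
\emph{Step 2} also gives the lower bounds of \cite{HT} for the dissipation along
curves that are not solutions.

\section{Assumptions and Main Results}\label{sec_main}

We work under the hypotheses of \cite[Section~2]{HT}. Fix $T>0$ and an open,
bounded, convex set $\Omega\subset\R^d$. The parameter $h$ runs through a
sequence tending to $0$.

\subsection{Tessellations}
A tessellation $\calT^h$ is a finite family of disjoint open convex subsets of
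$\Omega$, with maximal diameter $h$, whose closures cover $\overline\Omega$. Let
$\Sigma^h$ be the set of ordered pairs of distinct cells for which the face
$(K|L):=\overline K\cap\overline L$ has positive $(d-1)$-dimensional measure
$|(K|L)|$. We denote the barycenter of $K$ by $x_K$ and put $z_{KL}:=x_L-x_K$.

\assbox{\textbf{Non-degeneracy.} For some $\zeta\in(0,1)$ independent of $h$,
\begin{equation}\label{ass_T}\tag{Ass$\calT$}
  B(x_K,\zeta h)\subset K\quad\text{for }K\in\calT^h,\qquad
  |(K|L)|\ge\zeta h^{d-1}\quad\text{for }(K,L)\in\Sigma^h .
\end{equation}}

For $v:\calT^h\to\R$ we write $v_K=v(K)$ and $\dnabla v(K,L)=v_L-v_K$, and
$\hat v$ is the function on $\Omega$ equal to $v_K$ on $K$. For a measure $\mu$
on $\calT^h$, $\hat\mu$ is the measure with Lebesgue density $\mu(K)/|K|$ on
$K$. For a function $\varphi$ on $\Omega$, $(\bbP\varphi)_K$ is its mean over
$K$.

\subsection{Jump intensities and stationary measures}
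Reversibility means that the weights
$\vartheta^h(K,L):=\pi^h(K)\kappa^h(K,L)$ are symmetric. Let $p^h$ be the
Lebesgue density of $\hat\pi^h$.

\assbox{\textbf{Bounds on $\pi^h$ and $\vartheta^h$.} There are positive
constants $\pi_{\min},\pi_{\max},C_l,C_u$ and a measure $\pi=p\dd x$ such that
\begin{gather}
  \pi_{\min}\le p^h\le\pi_{\max},\qquad p^h\to p\ \text{ in }L^1(\Omega),
  \label{ass_pi}\tag{B$\pi$}\\
  C_l\frac{|(K|L)|}{|z_{KL}|}\le\vartheta^h(K,L)\le C_u\frac{|(K|L)|}{|z_{KL}|}
  \qquad\text{for }(K,L)\in\Sigma^h.\label{ass_theta}\tag{B$\vartheta$}
\end{gather}
\textbf{Zero local average.} Whenever $\overline K\cap\partial\Omega=\emptyset$,
\begin{equation}\label{ass_loc}\tag{A$_{\mathrm{loc}}$}
  \sum_{L\in\calT^h_K}\vartheta^h(K,L)\,z_{KL}=0 .
\end{equation}}

In \cite{HT} the potential $V:=-\log p$ is also assumed to be Lipschitz. We do
not need this.

Below, $c$ and $C$ are positive constants that depend only on $\Omega$, $T$ and
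the constants above. The symbol $\asymp$ means comparability up to such
constants. A sum with no range runs over $(K,L)\in\Sigma^h$, and we often omit
the argument $(K,L)$.

The balls $B(x_K,\zeta h)$ are disjoint, so $2\zeta h\le|z_{KL}|\le2h$ on
$\Sigma^h$, and any ball of radius $2h$ contains at most $C$ barycenters. In
particular, each cell has at most $C$ neighbors. A face lies in a hyperplane and
has diameter at most $h$, so $|(K|L)|\asymp h^{d-1}$. Hence
\begin{equation}\label{eq_scaling}
  \pi^h(K)\asymp|K|\asymp h^d,\qquad
  \vartheta^h(K,L)\asymp\frac{|(K|L)|}{h}\asymp h^{d-2},\qquad
  h^2\sum_{L\in\calT^h_K}\vartheta^h(K,L)\le C\pi^h(K).
\end{equation}
It follows that the symmetric tensors
\[
  \T^h(x):=\sum_{L\in\calT^h_K}\kappa^h(K,L)\,z_{KL}\otimes z_{KL},\qquad x\in K,
\]
are bounded in $L^\infty(\Omega)$.

\subsection{Main result}
The continuity equation \eqref{eq_CE}, the functionals $\calE_h$, $\calE$,
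$\calI_h$, and the two notions of solution are recalled in Section~\ref{sec_gf}.
As in \cite{HT}, an \emph{admissible reconstruction} of a discrete density-flux
pair $(\rho^h,j^h)$ is a pair $(\hat\rho^h,\hat\jmath^h)$ that satisfies
\eqref{eq_CE}, with $\hat\rho^h$ as defined above. Note that
$\dd\hat\rho^h/\dd\hat\pi^h=\hat u^h$. We write $|\xi|^2_M:=\xi\cdot M\xi$.

\begin{mainthm}[cf.\ {\cite[Theorem~A]{HT}}]\label{th_main}
Assume \eqref{ass_T}, \eqref{ass_pi}, \eqref{ass_theta} and \eqref{ass_loc}. Let
$(\rho^h,j^h)$ be generalized gradient flow (GGF) solutions with
$E_0:=\sup_h\calE_h(\rho^h_0)<\infty$. Then there are admissible reconstructions
$(\hat\rho^h,\hat\jmath^h)$, a pair $(\rho,j)$, and a symmetric, bounded,
uniformly positive definite tensor $\T$ such that, along a subsequence,
$\T^h\rightharpoonup^*\T$ in $L^\infty(\Omega)$ and the following hold.
\begin{enumerate}
\item The pair $(\rho,j)$ satisfies \eqref{eq_CE}, $\rho_t=u_t\pi$ with
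$u\in L^1((0,T);L^1(\Omega,\pi))$, and
  \begin{enumerate}[label=(\roman*)]
  \item $\hat u^h_t\to u_t$ strongly in $L^1(\Omega,\pi)$, and even in $L^2$,
  for every $t\in(0,T]$. At $t=0$ the convergence holds weakly in $L^1$, hence
  strongly if $\{\hat u^h_0\}$ is relatively compact in $L^1$;
  \item $\hat\jmath^h_t\dd t\rightharpoonup^*j_t\dd t$ in
  $\calM([0,T]\times\Omega;\R^d)$.
  \end{enumerate}
\item $\calI(\rho,j)\le\liminf_{h\to0}\calI_h(\rho^h,j^h)$, where
\[
  \calI(\rho,j):=\int_0^T\Bigl\{\int_\Omega
  \Bigl|\frac{\dd j_t}{\dd\rho_t}\Bigr|^2_{\T^{-1}}\dd\rho_t
  +\int_\Omega|\nabla\sqrt{u_t}|^2_{\T}\dd\pi\Bigr\}\dd t
  +\calE(\rho_T)-\calE(\rho_0).
\]
\item The pair $(\rho,j)$ is a gradient flow solution for the energy-dissipation
functional $\calI$, and $j_t=-\frac12\T\nabla u_t\,\pi$ for $t>0$.
\end{enumerate}
\end{mainthm}

\begin{remark}
For Lipschitz $V$, part (3) gives
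$\partial_t\rho=\frac12\Div\bigl(\T(\nabla\rho+\rho\nabla V)\bigr)$ with no-flux
boundary conditions. The factor $\frac12$ is missing where this equation is
displayed in \cite{HT}, but it is the one dictated by $\calI$. For instance, the
walk on $h\mathbb Z^d$ with $\kappa^h=1/(2h^2)$ has $\T=\mathrm{Id}$ and limit
generator $\frac12\Delta$.
\end{remark}

\subsection{An example}
In \cite{HT}, strong convergence in (1)(i) is asserted for $t=0$ as well. An
entropy bound cannot give this.

\begin{example}\label{ex_initial}
Divide $\Omega=(0,1)$ into $2n$ intervals of length $h=1/(2n)$, and let
$\pi^h(K)=h$ and $\vartheta^h=1/h$. Let $u^h_0$ take the values $0$ and $2$ on
alternate cells. All the assumptions hold, and $\calE_h(\rho^h_0)=\log2$. We
have $\hat u^h_0\rightharpoonup1$ but $\|\hat u^h_0-1\|_{L^1}=1$, so no
subsequence converges strongly.

Here $\calE(\rho_0)=0<\lim_h\calE_h(\rho_0^h)$. Since the initial energy enters
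$\calI$ with a negative sign, part (2) does not follow by adding termwise lower
bounds. Proposition~\ref{prop_initial} takes care of such data.
\end{example}

\section{Gradient structures: discrete and continuous}\label{sec_gf}

\subsection{Generalized gradient structure for random walks}
Let $\phi(s)=s\log s-s+1$ and $\Psi^*(\xi)=4(\cosh(\xi/2)-1)$. For
$\rho=u\pi^h\in\calP(\calT^h)$ and $\xi,j:\Sigma^h\to\R$, set
\begin{align*}
  \calE_h(\rho)&=\sum_{K\in\calT^h}\phi(u_K)\pi^h(K), &
  \calD_h(\rho)&=\sum\vartheta^h|\dnabla\sqrt u|^2,\\
  \calR^*_h(\rho,\xi)&=\frac12\sum\vartheta^h\sqrt{u_Ku_L}\,\Psi^*(\xi), &
  \calR_h(\rho,j)&=\sup_\xi\Bigl\{\sum j\,\xi-\calR_h^*(\rho,\xi)\Bigr\}.
\end{align*}
All four are nonnegative. The discrete continuity equation for a continuous
curve $\rho^h_t=u^h_t\pi^h$ and an integrable flux $j^h$ reads
\begin{equation}\label{eq_CEh}\tag{CE$_h$}
  \sum_{K\in\calT^h}v_K\bigl(\rho^h_t(K)-\rho^h_s(K)\bigr)
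  =\int_s^t\sum j^h_r\,\dnabla v\dd r
  \qquad\text{for all $v$ and }[s,t]\subset[0,T].
\end{equation}

\begin{definition}[\cite{PRST}, {\cite[Section~3.1]{HT}}]
A solution $(\rho^h,j^h)$ of \eqref{eq_CEh} is a \emph{GGF solution} if
\begin{equation}\label{eq_EDBh}\tag{EDB$_h$}
  \int_s^t\calR_h(\rho^h_r,j^h_r)+\calD_h(\rho^h_r)\dd r
  +\calE_h(\rho^h_t)-\calE_h(\rho^h_s)=0\qquad\text{for all }[s,t]\subset[0,T],
\end{equation}
and the chain rule $\frac{\dd}{\dd t}\calE_h(\rho^h_t)=\sum j^h_t\,\dnabla\log u^h_t$
holds for a.e.\ $t$, where terms with $j^h_t(K,L)=0$ count as zero. The
left-hand side of \eqref{eq_EDBh} for $[s,t]=[0,T]$ is denoted by
$\calI_h(\rho^h,j^h)$.
\end{definition}

Let $\langle\cdot,\cdot\rangle_h$ be the scalar product of $L^2(\pi^h)$ and
$\|\cdot\|_q$ the norm of $L^q(\pi^h)$. By \eqref{ass_pi},
$\|v\|_q\asymp\|\hat v\|_{L^q(\Omega)}$. Since $\vartheta^h$ is symmetric,
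\[
  -\langle Q_hv,w\rangle_h=\frac12\sum\vartheta^h\,\dnabla v\,\dnabla w .
\]
Thus $S^h_t:=e^{tQ_h}$ is a self-adjoint Markov semigroup. Its Dirichlet form is
$\calF_h(v):=\frac12\sum\vartheta^h|\dnabla v|^2$, and
$\calD_h(u\pi^h)=2\calF_h(\sqrt u)$. The next fact is well known, and we include
its proof for completeness.

\begin{lemma}\label{lemma_GGF}
A GGF solution satisfies $j^h_t=-\frac12\vartheta^h\dnabla u^h_t$ for a.e.\ $t$,
and $u^h_t=S^h_tu^h_0$.
\end{lemma}

\begin{proof}
For a pair $(K,L)$ write $a=u^h_t(K)$, $b=u^h_t(L)$, $j=j^h_t(K,L)$,
$m=\frac12\vartheta^h\sqrt{ab}$ and
$r=\sup_{\xi\in\R}\{j\xi-m\Psi^*(\xi)\}$. Differentiating \eqref{eq_EDBh} and
using the chain rule, we find for a.e.\ $t$ that every $r$ is finite and
\[
  \sum\bigl[r+\vartheta^h(\sqrt a-\sqrt b)^2-j\log(a/b)\bigr]=0 .
\]
If $ab>0$, the bracket equals $r+m\Psi^*(\xi_0)-j\xi_0$ with $\xi_0=\log(a/b)$.
This is nonnegative, and vanishes only for
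$j=m(\Psi^*)'(\xi_0)=\frac12\vartheta^h(a-b)$. If $ab=0$, then $r<\infty$ forces
$j=0$, and the bracket equals $\vartheta^h(a+b)$, which vanishes only for
$a=b=0$. So every bracket vanishes and the formula for $j^h$ follows. With this
flux, \eqref{eq_CEh} is \eqref{eq_fKh}.
\end{proof}

We modify $j^h$ on a null set of times so that the formula holds for every $t$.

\subsection{Gradient structure for the diffusion}
A narrowly continuous curve $\rho_t\in\calP(\Omega)$ and a measurable family
$j_t\in\calM(\Omega;\R^d)$ with $\int_0^T|j_t|(\Omega)\dd t<\infty$ satisfy the
continuity equation if
\begin{equation}\label{eq_CE}\tag{CE}
  \int_\Omega\varphi\dd\rho_t-\int_\Omega\varphi\dd\rho_s
  =\int_s^t\!\!\int_\Omega\nabla\varphi\cdot\dd j_r\dd r
  \qquad\text{for all }\varphi\in C_c^\infty(\R^d),\ [s,t]\subset[0,T].
\end{equation}
For $\rho=u\pi$, the terms of $\calI$ are
\[
  \calE(\rho)=\int_\Omega\phi(u)\dd\pi,\qquad
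  \calR(\rho,j)=\int_\Omega\Bigl|\frac{\dd j}{\dd\rho}\Bigr|^2_{\T^{-1}}\dd\rho,\qquad
  \calD(\rho)=\int_\Omega|\nabla\sqrt u|_\T^2\dd\pi,
\]
with $\calR=+\infty$ unless $j\ll\rho$, and $\calD=+\infty$ unless
$\sqrt u\in H^1(\Omega)$.

\begin{definition}
A solution $(\rho,j)$ of \eqref{eq_CE} with $\calE(\rho_0)<\infty$ is a
\emph{gradient flow solution} if
\begin{equation}\label{eq_EDB}\tag{EDB}
  \int_s^t\calR(\rho_r,j_r)+\calD(\rho_r)\dd r+\calE(\rho_t)=\calE(\rho_s)
  \qquad\text{for all }[s,t]\subset[0,T].
\end{equation}
\end{definition}

In \cite[Section~3.2]{HT} it is further required that
$\int_0^T\!\int_\Omega|\dd j_t/\dd\rho_t|^2\dd\rho_t\dd t<\infty$ and that
$-\frac{\dd}{\dd t}\calE(\rho_t)\le\calR(\rho_t,j_t)+\calD(\rho_t)$ for a.e.\
$t$. Both follow from \eqref{eq_EDB}, the first because $\T$ is bounded.

\section{Continuous reconstruction and compactness}\label{sec_compact}

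The Cauchy--Schwarz inequality and \eqref{eq_scaling} give, for all $v$ and $w$,
\begin{equation}\label{eq_CS}
  h\sum\vartheta^h|\dnabla v|\,|w_K|\le C\|w\|_2\,\calF_h(v)^{1/2}.
\end{equation}
Taking $w=1$ and $w=v$, we see that the discrete total variation
$N_h(v):=h\sum\vartheta^h|\dnabla v|$ satisfies
\begin{equation}\label{eq_N}
  N_h(v)\le C\calF_h(v)^{1/2},\qquad N_h(v^2)\le C\|v\|_2\,\calF_h(v)^{1/2}.
\end{equation}

\subsection{Continuous reconstruction}
For $(K,L)\in\Sigma^h$, define a vector measure $\sigma_{KL}$ by
\[
  \int_\Omega\psi\cdot\dd\sigma_{KL}:=\frac1{|K||L|}\int_K\int_L\int_0^1
  \psi\bigl((1-\tau)x+\tau y\bigr)\cdot(y-x)\dd\tau\dd y\dd x .
\]
It is concentrated on the convex hull of $K\cup L$, a subset of $\Omega$ of
diameter at most $2h$. For smooth $\varphi$,
\begin{equation}\label{eq_sigma}
  |\sigma_{KL}|(\Omega)\le2h,\qquad\sigma_{KL}(\Omega)=z_{KL},\qquad
  \int_\Omega\nabla\varphi\cdot\dd\sigma_{KL}=\dnabla\bbP\varphi(K,L).
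\end{equation}
By the last identity and \eqref{eq_CEh} with $v=\bbP\varphi$, the flux
$\hat\jmath^h_t:=\sum j^h_t(K,L)\,\sigma_{KL}$ gives an admissible
reconstruction. For GGF solutions, Lemma~\ref{lemma_GGF} shows that
\[
  \hat\jmath^h_t=-\bbJ u^h_t,\qquad\text{where}\qquad
  \bbJ v:=\frac12\sum\vartheta^h\,\dnabla v\;\sigma_{KL}.
\]

\begin{lemma}\label{lemma_J}
The measure $\bbJ v$ has a Lebesgue density, with which we identify it, and
\[
  \|\bbJ v\|_{L^1(\Omega)}\le N_h(v),\qquad
  \|\bbJ v\|^2_{L^2(\Omega)}\le C\calF_h(v).
\]
\end{lemma}

\begin{proof}
Let $B$ be a Borel set and $\tau\le\frac12$. For fixed $y$, the set of $x$ with
$(1-\tau)x+\tau y\in B$ has measure at most $2^d|B|$. For $\tau\ge\frac12$ the
same holds with $x$ and $y$ exchanged. Hence $\sigma_{KL}$ has a density bounded
by $Ch^{1-d}$. This density vanishes outside $B(x_K,2h)$, so at most $C$ of the
densities are non-zero at any point. By \eqref{eq_scaling},
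\[
  \|\bbJ v\|_{L^2}^2\le C\sum\bigl(\vartheta^h|\dnabla v|\,h^{1-d}\bigr)^2h^d
  \le C\calF_h(v).
\]
The $L^1$ bound is immediate from \eqref{eq_sigma}.
\end{proof}

\subsection{Compactness}
Being bounded and convex, $\Omega$ is a Lipschitz domain. Hence $BV(\Omega)$
embeds continuously into $L^{d/(d-1)}(\Omega)$ (into $L^\infty$ if $d=1$) and
compactly into $L^1(\Omega)$ \cite[Corollary~3.49]{AFP}.

\begin{lemma}\label{lemma_BV}
\begin{enumerate}[label=(\roman*)]
\item If $\|v\|_1=1$, then $\|v\|_2^{2+4/d}\le C\bigl(\|v\|_2^2+\calF_h(v)\bigr)$.
\item If $\|v^h\|_2+\calF_h(v^h)$ is bounded, then $\{\hat v^h\}$ is relatively
compact in $L^2(\Omega)$. Every limit point $v$ as $h\to0$ belongs to
$H^1(\Omega)$, and $\|\nabla v\|_{L^2}^2\le C\limsup_h\calF_h(v^h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A convex cell has a tangent plane at almost every boundary point, and its
density there is $\frac12$. So at almost every point of the cell boundaries
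inside $\Omega$ exactly two cells meet, with opposite normals. The divergence
theorem on each cell and \eqref{eq_scaling} give, for
$\psi\in C^1_c(\Omega;\R^d)$,
\begin{equation}\label{eq_jump}
  \Bigl|\int_\Omega\hat v\Div\psi\dd x\Bigr|
  \le\sum|\dnabla v|\,|(K|L)|\sup_K|\psi|
  \le Ch\sum\vartheta^h|\dnabla v|\sup_K|\psi| .
\end{equation}
In particular $|D\hat v|(\Omega)\le CN_h(v)$. Apply this to $v^2$ and use
\eqref{eq_N} and the $BV$ embedding. With $q=2d/(d-1)\in(2,\infty]$, we obtain
\begin{equation}\label{eq_Sobolev}
  \|v\|_q^2\le C\|v\|_2\bigl(\|v\|_2^2+\calF_h(v)\bigr)^{1/2}.
\end{equation}

(i) Combine \eqref{eq_Sobolev} with H\"older's inequality
$\|v\|_2^{d+1}\le\|v\|_q^d\|v\|_1$.

(ii) By \eqref{eq_N} and \eqref{eq_Sobolev}, the functions $\hat v^h$ are
bounded in $BV$ and in $L^q$, hence relatively compact in $L^2$. Apply
\eqref{eq_CS} to the right-hand side of \eqref{eq_jump}, with
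$w_K=\sup_K|\psi|$. Since $\hat w\to|\psi|$ in $L^\infty$, a limit point $v$
satisfies
$|\int_\Omega v\Div\psi\dd x|\le C\|\psi\|_{L^2}\limsup_h\calF_h(v^h)^{1/2}$,
which is the claim.
\end{proof}

\begin{lemma}\label{lemma_apriori}
For every $\delta\in(0,T)$ there is a constant $C_\delta$, independent of $h$,
such that the solutions in Theorem~\ref{th_main} satisfy
\[
  \|u^h_t\|_2+\calF_h(u^h_t)+\|\partial_tu^h_t\|_2\le C_\delta
  \qquad\text{for }t\in[\delta,T].
\]
Moreover, $\int_0^T\|\hat\jmath^h_t\|_{L^1}^2\dd t
\le\int_0^TN_h(u^h_t)^2\dd t\le CE_0$.
\end{lemma}

\begin{proof}
Let $y(t)=\|u^h_t\|_2^2>0$. Since $\|u^h_t\|_1=1$, Lemma~\ref{lemma_BV}(i) gives
$y'=-2\calF_h(u^h_t)\le2y-cy^{1+2/d}$. Then $z=y^{-2/d}$ satisfies
$z'\ge\frac2d(c-2z)$, so $z(t)\ge\frac c2(1-e^{-4t/d})$. This bounds
$\|u^h_t\|_2$. Diagonalizing $Q_h$ and using $\lambda e^{-\lambda t}\le1/t$, we
have
\begin{equation}\label{eq_spectral}
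  \calF_h(S^h_tv)\le\|v\|_2^2/t,\qquad\|Q_hS^h_tv\|_2\le\|v\|_2/t .
\end{equation}
Since $u^h_t=S^h_{t/2}u^h_{t/2}$, the first assertion follows. Finally,
\eqref{eq_N} with $v=\sqrt{u^h_t}$ gives $N_h(u^h_t)^2\le C\calD_h(\rho^h_t)$,
and $\int_0^T\calD_h(\rho^h_t)\dd t\le E_0$ by \eqref{eq_EDBh}.
\end{proof}

\section{Identification of the flux}\label{sec_flux}

From now on we pass to a subsequence along which $\T^h\rightharpoonup^*\T$ in
$L^\infty(\Omega)$. By \eqref{ass_pi}, the symmetric matrices
$A^h:=\frac12p^h\T^h$ converge weakly-$*$ to $A:=\frac12p\T$. Explicitly,
\[
  A^h=\frac1{2|K|}\sum_{L\in\calT^h_K}\vartheta^h(K,L)\,z_{KL}\otimes z_{KL}
  \qquad\text{on }K.
\]
The following proposition is the heart of the proof, and the only place where
\eqref{ass_loc} is used.

\begin{proposition}\label{prop_flux}
If $\hat v^h\to v$ in $L^2(\Omega)$ and $\sup_h\calF_h(v^h)<\infty$, then
$v\in H^1(\Omega)$ and
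\[
  \bbJ v^h\rightharpoonup A\nabla v\qquad\text{weakly in }L^2(\Omega;\R^d).
\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{lemma_BV} and~\ref{lemma_J}, $v\in H^1(\Omega)$ and $\bbJ v^h$ is
bounded in $L^2$. It therefore suffices to test with a scalar function
$\varphi\in C_c^\infty(\Omega)$. Put $\varphi_K=\varphi(x_K)$. By
\eqref{eq_sigma}, $\int\varphi\dd\sigma_{KL}=\varphi_Lz_{KL}+O(h^2)$, and
$N_h(v^h)$ is bounded by \eqref{eq_N}. The product rule
$\varphi_L\dnabla v^h=\dnabla(v^h\varphi)-v^h_K\dnabla\varphi$ then gives
\[
  \int_\Omega\varphi\,\bbJ v^h\dd x
  =\frac12\sum\vartheta^h\,\dnabla(v^h\varphi)\,z_{KL}
  -\frac12\sum\vartheta^h\,v^h_K\,\dnabla\varphi\;z_{KL}+O(h).
\]
By the symmetry of $\vartheta^h$, the first term on the right equals
\[
  -\sum_{K\in\calT^h}v^h_K\varphi_K\sum_{L\in\calT^h_K}\vartheta^h(K,L)\,z_{KL}.
\]
For small $h$ we have $\varphi_K=0$ on all cells touching $\partial\Omega$, so
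this vanishes by \eqref{ass_loc}. In the second term, insert
$\dnabla\varphi(K,L)=z_{KL}\cdot\nabla\varphi(x)+O(h^2)$ and average over
$x\in K$. By \eqref{eq_scaling} the total error is $O(h\|v^h\|_1)$, and so
\begin{equation}\label{eq_key}
  \int_\Omega\varphi\,\bbJ v^h\dd x
  =-\int_\Omega\hat v^hA^h\nabla\varphi\dd x+O(h)
  \;\longrightarrow\;-\int_\Omega vA\nabla\varphi\dd x .
\end{equation}
In the special case $v^h\equiv1$, the left-hand side is zero. Thus
$\int_\Omega A\nabla\varphi\dd x=0$ for all $\varphi\in C_c^\infty(\Omega)$, and
by density for all $\varphi\in H^1_0(\Omega)$. Applying this to $v\varphi$ shows
that the limit in \eqref{eq_key} equals $\int_\Omega\varphi\,A\nabla v\dd x$.
\end{proof}

\begin{cor}\label{cor_elliptic}
For $\varphi\in C_c^\infty(\R^d)$ we have
$\calF_h(\bbP\varphi)\to\int_\Omega|\nabla\varphi|_A^2\dd x$. Moreover,
$A\ge c\,\mathrm{Id}$ and $\T\ge c\,\mathrm{Id}$ a.e.\ in $\Omega$.
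\end{cor}

\begin{proof}
Since $|\dnabla\bbP\varphi|\le2h\|\nabla\varphi\|_\infty$,
Proposition~\ref{prop_flux} applies to $v^h=\bbP\varphi$. By \eqref{eq_sigma},
$\calF_h(v^h)=\int_\Omega\nabla\varphi\cdot\bbJ v^h\dd x$, which gives the first
claim. Lemma~\ref{lemma_BV}(ii) now yields
$\int_\Omega|\nabla\varphi|^2\dd x\le C\int_\Omega|\nabla\varphi|_A^2\dd x$.
Apply this to $\chi(x)\cos(n\xi\cdot x)$ and $\chi(x)\sin(n\xi\cdot x)$, with
$\chi\in C_c^\infty(\Omega)$ and $\xi\in\R^d$. Adding the two inequalities,
dividing by $n^2$ and letting $n\to\infty$, we get
$\int\chi^2|\xi|^2\dd x\le C\int\chi^2|\xi|_A^2\dd x$. As $\chi$ and $\xi$ are
arbitrary, the bound on $A$ follows, and with it the bound on $\T=2A/p$.
\end{proof}

\section{Convergence result}\label{sec_result}

\subsection{Passage to the limit}

\begin{proposition}\label{prop_limit}
Along a further subsequence, part (1) of Theorem~\ref{th_main} holds. The curve
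$u:(0,T]\to L^2(\Omega)$ is locally Lipschitz. For $t>0$ we have
$u_t\in H^1(\Omega)$ and $j_t=-A\nabla u_t$, and $\|j_t\|_{L^2}$ is locally
bounded on $(0,T]$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lemma_apriori} and~\ref{lemma_BV}(ii), on each interval
$[\delta,T]$ the curves $\hat u^h$ are uniformly Lipschitz in $L^2(\Omega)$, and
their values at each time form a relatively compact set. The Arzel\`a--Ascoli
theorem and a diagonal argument give a subsequence and a locally Lipschitz curve
$u$ with $\hat u^h_t\to u_t$ in $L^2$ for all $t\in(0,T]$. By
Proposition~\ref{prop_flux},
\[
  \hat\jmath^h_t\rightharpoonup j_t:=-A\nabla u_t
  \quad\text{weakly in $L^2$, for every }t\in(0,T],
\]
and $\|j_t\|_{L^2}$ is locally bounded by Lemma~\ref{lemma_J}. The last bound of
Lemma~\ref{lemma_apriori} and Fatou's lemma give $j\in L^1((0,T)\times\Omega)$.
For bounded measurable $\psi$, the functions
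$t\mapsto\int_\Omega\psi_t\cdot\hat\jmath^h_t\dd x$ converge pointwise and are
bounded in $L^2(0,T)$, so they converge in $L^1(0,T)$. Hence
$\hat\jmath^h\rightharpoonup j$ weakly in $L^1((0,T)\times\Omega)$, which implies
(1)(ii).

The entropy bound makes $\{\hat u^h_0\}$ equi-integrable, so we may assume that
$\hat u^h_0\rightharpoonup u_0$ weakly in $L^1$. By equi-integrability and
Egorov's theorem,
\begin{equation}\label{eq_product}
  \int_\Omega g^h\,\hat u^h_0\,p^h\dd x\to\int_\Omega g\,u_0\,p\dd x
  \qquad\text{if $g^h\to g$ in measure and }\sup_h\|g^h\|_{L^\infty}<\infty .
\end{equation}
Thus, for every $t\in[0,T]$, $\hat\rho^h_t$ converges narrowly to the
probability measure $\rho_t:=u_t\pi$, and the identity \eqref{eq_CE} passes to
the limit. This identity also shows that $t\mapsto\rho_t$ is narrowly
continuous.
\end{proof}

\subsection{Chain rule}
We treat positive times first.

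\begin{proposition}\label{prop_chain}
The balance \eqref{eq_EDB} holds whenever $0<s\le t\le T$.
\end{proposition}

\begin{proof}
A locally Lipschitz curve in $L^2$ is differentiable almost everywhere.
Differentiate \eqref{eq_CE} for a countable set of test functions that is dense
in $H^1(\Omega)$. For a.e.\ $r$ this gives
\[
  \int_\Omega\varphi\,\partial_ru_r\dd\pi
  =-\int_\Omega\nabla\varphi\cdot A\nabla u_r\dd x
  \qquad\text{for all }\varphi\in H^1(\Omega).
\]
Let $\varepsilon>0$. Since $0\le\phi''\le1/\varepsilon$ on
$[\varepsilon,\infty)$, the map $r\mapsto\int\phi(u_r+\varepsilon)\dd\pi$ is
locally Lipschitz, with derivative
$\int\log(u_r+\varepsilon)\,\partial_ru_r\dd\pi$. Taking
$\varphi=\log(u_r+\varepsilon)\in H^1(\Omega)$, we obtain
\[
  \int_\Omega\phi(u_s+\varepsilon)\dd\pi-\int_\Omega\phi(u_t+\varepsilon)\dd\pi
  =\int_s^t\!\!\int_\Omega\frac{|\nabla u_r|_A^2}{u_r+\varepsilon}\dd x\dd r .
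\]
Let $\varepsilon\to0$, using dominated convergence on the left (as
$u_s,u_t\in L^2$) and monotone convergence on the right. Since $\nabla u_r=0$
a.e.\ on $\{u_r=0\}$, the result is
\[
  \calE(\rho_s)-\calE(\rho_t)=\int_s^tG_r\dd r,\qquad
  G_r:=\frac12\int_{\{u_r>0\}}\frac{|\nabla u_r|_\T^2}{u_r}\dd\pi .
\]
In particular $G_r<\infty$ for a.e.\ $r$. For such $r$,
Corollary~\ref{cor_elliptic} and dominated convergence show that
$\sqrt{u_r+\varepsilon}$ converges in $H^1$. So $\sqrt{u_r}\in H^1(\Omega)$,
with gradient $\nabla u_r/(2\sqrt{u_r})$ on $\{u_r>0\}$ and zero elsewhere.
Moreover $j_r\ll\rho_r$, with $\dd j_r/\dd\rho_r=-\T\nabla u_r/(2u_r)$. Hence
$\calR(\rho_r,j_r)=\calD(\rho_r)=\frac12G_r$.
\end{proof}

It remains to reach the initial time.

\begin{proposition}\label{prop_initial}
We have $\lim_{s\downarrow0}\calE(\rho_s)=\calE(\rho_0)\le E_0$.
\end{proposition}

\begin{proof}
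We use the dual formula for the entropy: for $\rho\ll\pi$,
\[
  \calE(\rho)=\sup_f\Lambda(\rho,f),\qquad
  \Lambda(\rho,f):=\int_\Omega f\dd\rho-\int_\Omega(e^f-1)\dd\pi .
\]
The supremum may be taken over $L^\infty(\Omega)$ or, by bounded a.e.\
approximation, over $C_c^\infty(\Omega)$. The formula follows from Young's
inequality $fu\le\phi(u)+e^f-1$ and from choosing truncations of $\log u$ for
$f$. Passing to the limit in Young's inequality for $\hat u^h_0$ gives
$\calE(\rho_0)\le E_0$. The narrow continuity of $\rho$ gives
$\calE(\rho_0)\le\liminf_{s\downarrow0}\calE(\rho_s)$. So it suffices to prove
$\calE(\rho_s)\le\calE(\rho_0)$ for $s>0$.

Fix $f\in C_c^\infty(\Omega)$ and let $g^h:=S^h_s\bbP f$. Then
$|g^h|\le\|f\|_\infty$, and $\calF_h(g^h)$ is bounded by \eqref{eq_spectral}. By
Lemma~\ref{lemma_BV}(ii), a subsequence of $\hat g^h$ converges in $L^2$ to some
$g\in L^\infty(\Omega)$. The self-adjointness of $S^h_s$ and \eqref{eq_product}
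give
\[
  \int_\Omega f\dd\rho_s=\lim_h\,\langle\bbP f,S^h_su^h_0\rangle_h
  =\lim_h\,\langle g^h,u^h_0\rangle_h=\int_\Omega g\dd\rho_0 .
\]
Jensen's inequality gives $e^{g^h}\le S^h_s\bbP(e^f)$. Since $\pi^h$ is
stationary, $\int e^{\hat g^h}\dd\hat\pi^h\le\int e^f\dd\hat\pi^h$, and in the
limit $\int e^g\dd\pi\le\int e^f\dd\pi$. Therefore
$\Lambda(\rho_s,f)\le\Lambda(\rho_0,g)\le\calE(\rho_0)$. Now take the supremum
over $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{th_main}}
The properties of $\T$ are given by Corollary~\ref{cor_elliptic}. Part (1) and
the formula for $j$ are Proposition~\ref{prop_limit}. Letting $s\downarrow0$ in
Proposition~\ref{prop_chain} and using Proposition~\ref{prop_initial}, we obtain
\eqref{eq_EDB} on every $[s,t]\subset[0,T]$, which proves (3). In particular
$\calI(\rho,j)=0$. Since $\calI_h(\rho^h,j^h)=0$ for GGF solutions, (2) follows.
\qed

\begin{remark}
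In \cite{HT}, $\sigma_{KL}$ is built from a transport map between $K$ and $L$
rather than from the product coupling. Any coupling gives a measure on the convex
hull of $K\cup L$ that satisfies \eqref{eq_sigma}. Tested against a uniformly
continuous function with modulus of continuity $\omega$, two such flux
reconstructions differ by at most $C\omega(2h)\int_0^TN_h(u^h_t)\dd t$, which
tends to $0$ by Lemma~\ref{lemma_apriori}. So (1)(ii) holds for the
reconstruction of \cite{HT} too.
\end{remark}

\appendix
\section{Lower bounds along arbitrary curves}\label{app}

Our proof uses the linear equation \eqref{eq_fKh}. The lower bounds for the two
dissipation terms in \cite[Section~6.1]{HT} hold for curves that need not solve
it. We show that they too follow quickly from Section~\ref{sec_flux}. For
$\calR_h$ we use the same duality argument as \cite{HT}.

\begin{proposition}
Assume \eqref{ass_T}, \eqref{ass_pi}, \eqref{ass_theta}, \eqref{ass_loc} and
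$\T^h\rightharpoonup^*\T$. Let $(\rho^h,j^h)$ be any solutions of \eqref{eq_CEh}
such that $\hat u^h_t\to u_t$ in $L^1(\Omega)$ for a.e.\ $t$ and
$\hat\jmath^h_t\dd t\rightharpoonup^*j_t\dd t$. Then, with $\rho_t=u_t\pi$,
\[
  \liminf_{h\to0}\int_0^T\calD_h(\rho^h_t)\dd t\ge\int_0^T\calD(\rho_t)\dd t,
  \qquad
  \liminf_{h\to0}\int_0^T\calR_h(\rho^h_t,j^h_t)\dd t
  \ge\int_0^T\calR(\rho_t,j_t)\dd t .
\]
\end{proposition}

\begin{proof}
\emph{The Fisher information.} By Fatou's lemma we may fix $t$ and pass to a
subsequence along which $\calD_h(\rho^h_t)$ has a finite limit. Let
$v^h=\sqrt{u^h_t}$, so that $\hat v^h\to v:=\sqrt{u_t}$ in $L^2$. For
$\varphi\in C_c^\infty(\R^d)$, expand $\calF_h(v^h-\bbP\varphi)\ge0$ and use
Proposition~\ref{prop_flux} and Corollary~\ref{cor_elliptic}:
\[
  \tfrac12\calD_h(\rho^h_t)=\calF_h(v^h)
  \ge2\int_\Omega\nabla\varphi\cdot\bbJ v^h\dd x-\calF_h(\bbP\varphi)
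  \longrightarrow\int_\Omega2\nabla\varphi\cdot A\nabla v-|\nabla\varphi|_A^2\dd x .
\]
As $\varphi\to v$ in $H^1(\Omega)$, the right-hand side tends to
$\frac12\calD(\rho_t)$.

\emph{The dissipation potential.} For
$\psi\in C_c^\infty((0,T)\times\Omega;\R^d)$, let
$\xi^h_t(K,L):=\int\psi_t\cdot\dd\sigma_{KL}$. Then
$\sum j^h_t\xi^h_t=\int\psi_t\cdot\dd\hat\jmath^h_t$, and
$\Psi^*(\xi^h_t)=\frac12(\psi_t(x)\cdot z_{KL})^2+O(h^3)$ for every
$x\in K\cup L$. From $\sqrt{ab}\le\frac12(a+b)$ and \eqref{eq_scaling} we get
$\calR^*_h(\rho^h_t,\xi^h_t)\le\frac14\int|\psi_t|^2_{\T^h}\dd\hat\rho^h_t+O(h)$.
By the definition of $\calR_h$ and dominated convergence in $t$,
\[
  \liminf_{h\to0}\int_0^T\calR_h(\rho^h_t,j^h_t)\dd t
  \ge\int_0^T\Bigl\{\int_\Omega\psi_t\cdot\dd j_t
  -\frac14\int_\Omega|\psi_t|_\T^2\dd\rho_t\Bigr\}\dd t .
\]
If the supremum over $\psi$ is finite, the Riesz representation theorem shows
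that $j_t\dd t$ has an $L^2$ density with respect to $\rho_t\dd t$, and the
supremum equals $\int_0^T\calR(\rho_t,j_t)\dd t$.
\end{proof}

\end{document}
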